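\documentclass[11pt]{llncs}
\usepackage{amsfonts,amssymb,amsmath,enumerate}
\usepackage[letterpaper,margin=1in]{geometry}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\half}{\tfrac12}

\begin{document}
\pagestyle{plain}
\title{Network Bargaining: Near-Optimal Blocking Sets\\ in Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A network bargaining game need not have a stable outcome. K\"onemann, Larson and Steiner proposed to stabilize such a game by disregarding as few potential deals as possible. They approximated the smallest such \emph{blocking set} within a constant factor in sparse graphs; in planar graphs their factor is $26$. We show that in planar graphs, and in every graph class that excludes a minor, a randomized quasi-polynomial time algorithm achieves the factor $1+\eps$ for any $\eps>0$. It does so for every amount of external subsidy, and thus approximates the entire trade-off between subsidy and blocked deals. The exact problem is NP-hard in planar graphs. Our result follows from a general approximation scheme for systems of two-variable inequalities on minor-free graphs, whose error is proportional to the number of violated inequalities and not to the size of the graph. The scheme also applies to stabilizers that preserve a given matching, and to minimum 2CNF deletion.
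\end{abstract}

\section{Introduction}

When two players bargain over a unit of money, Nash's solution~\cite{Na50} gives each her fallback payoff and half of what remains. Kleinberg and Tardos~\cite{KT08} placed this game on a graph $G=(V,E)$. Vertices are players, every edge is a potential deal worth one unit, and each player closes at most one deal. An \emph{outcome} consists of a matching $M$ and payoffs $x\in\IR^V_+$ that divide the value of each edge of $M$ between its ends; unmatched players get nothing. The outcome is \emph{stable} if $x_u+x_v\ge1$ for all $uv\in E$. It is \emph{balanced} if, moreover, each deal follows Nash's rule, with a player's best offer from another neighbour as her fallback.

Whether such outcomes exist is decided by a pair of dual linear programs, where $\delta(v)$ is the set of edges at $v$:
\begin{align}
&\max\,\{\one^T\mu \,:\, \mu(\delta(v))\le 1 \;\;\forall v\in V,\ \mu\ge0\},\tag{P}\label{lp:p}\\
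&\min\,\{\one^Tx \,:\, x_u+x_v\ge1 \;\;\forall uv\in E,\ x\ge0\}.\tag{D}\label{lp:d}
\end{align}
Write $\nu_f(G)$ for their common value and $\nu(G)$ for the size of a maximum matching. We drop the argument when it is the input graph.

\begin{theorem}[\cite{DIN99,KT08}]
The game on $G$ has a balanced outcome iff it has a stable outcome, and this happens iff $\nu(G)=\nu_f(G)$.
\end{theorem}

In the language of cooperative games, this condition says that the matching game on $G$ has a non-empty core. We call such a graph \emph{stable}. We will use two classical facts (see \cite{Sc03}). Program \eqref{lp:d} has an optimal solution in $\{0,\half,1\}^V$. Program \eqref{lp:p} has an optimal solution that is $1$ on a matching, $\half$ on some odd cycles, and $0$ elsewhere, with the matching edges and the cycles pairwise vertex-disjoint. Both can be found efficiently.

\subsection{Stabilizing with few changes}

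An unstable game can be repaired with money: a subsidy of $\nu_f-\nu$, the \emph{cost of stability}~\cite{BE09}, allows us to satisfy every edge. It can also be repaired by disregarding deals. For a budget $\beta\ge\nu$, call $B\subseteq E$ a \emph{$\beta$-blocking set} if some $x\ge0$ with $\one^Tx\le\beta$ satisfies $x_u+x_v\ge1$ on $E\setminus B$. Equivalently, $\nu_f(G-B)\le\beta$. Let $\opt_\beta$ be the size of a smallest such set. Only half-integers $\beta\in[\nu,\nu_f]$ need to be considered. The case $\beta=\nu$ is the blocking set problem, and larger values correspond to a subsidy of $\beta-\nu$.

Bir\'o, Kern and Paulusma~\cite{BKP12} proved that computing $\opt_\nu$ is NP-hard. K\"onemann, Larson and Steiner~\cite{KLS12} gave an $(8\omega+2)$-approximation for \emph{$\omega$-sparse} graphs, those in which every vertex set $S$ spans at most $\omega|S|$ edges. They also asked how the size of a blocking set trades off against the cost of stability. Bock et al.~\cite{BC15} obtained an $O(\omega)$-approximation for the related \emph{stabilizer} problem, in which $G-B$ must itself be stable. To our knowledge, no guarantee approaching $1$ was known for blocking sets, even in planar graphs. We obtain one for all graphs that exclude a minor. Throughout, $n=|V|\ge2$.

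\begin{theorem}\label{thm:main}
Given a $K_h$-minor-free graph and $\eps\in(0,1]$, a randomized algorithm computes in time $n^{O(h^4\eps^{-1}\log^3n)}$ a $\beta$-blocking set $B_\beta$ for each half-integer $\beta\in[\nu,\nu_f]$. With probability at least $1/2$, we have $|B_\beta|\le(1+\eps)\,\opt_\beta$ for all $\beta$.
\end{theorem}

Baker's technique~\cite{Ba94} does not give this. It is suited to objectives such as the weight of the matching that survives edge deletions~\cite{PS13}, but here it would cause an error proportional to $n$, and $\opt_\beta$ may be tiny. Nor is a small blocking set a local object, since deleting one edge can change payoffs along arbitrarily long alternating paths. Planar bisection, for which Fox, Klein and Mozes~\cite{FKM15} gave a bicriteria scheme, has similar features. Our constraints, however, are one-sided. An edge with $x_u+x_v>1$ is free, so the region in which payoffs change may have a boundary that is not bounded in terms of $\opt_\beta$.

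Our approach turns the long paths to our advantage. Along an alternating path, the payoffs of a good solution are monotone with few exceptions, so they can be guessed. We therefore count such a path as a single step. We show that after removing a few steps' worth of vertices, no ball of small radius contains most of a minor-free graph. The rest is split along a random set $Z$. We cannot guess the payoffs on $Z$, so we overwrite them with those of a solution that we can compute. A patching argument shows that this costs only a small fraction of the optimum.

Several ingredients have well-known origins. Implication digraphs are from~\cite{APT79}, and treating a directed path as one step is inspired by Thorup~\cite{Th04}. Our separator argument adapts those of Alon, Seymour and Thomas~\cite{AST90} and of Plotkin, Rao and Smith~\cite{PRS94}. We use iterative reweighting as in~\cite{BG95,Ra08}, the random partition of~\cite{CKR04}, and a recursion over guessed separators as in~\cite{AW13}. The final repair step follows an idea of~\cite{BC15}.

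\section{Finding near-optimal blocking sets in minor-free graphs}

We begin by ruling out exact algorithms. As in \cite{BKP12}, the reduction is from independent set.

\begin{lemma}
Computing $\opt_\nu$ is NP-hard in planar graphs of maximum degree $4$.
\end{lemma}
\begin{proof}
It is NP-hard to decide whether a $2$-connected cubic planar graph $F$ on $k$ vertices has an independent set of size $t$~\cite{Mo01}. We may assume $t<k/2$. By Petersen's theorem, $F$ has a perfect matching. The line graph of the triangular prism is planar and $4$-regular, and has $9$ vertices and matching number $4$. Let $G$ consist of $F$ and $q=k-2t$ copies of this graph, so that $\nu=|V|/2-q/2$. We claim that $\opt_\nu\le3q/2$ iff the independent set exists.

Given the set, pay $1$ to its vertices, $0$ to the rest of $F$, and $\half$ to everyone else. This spends $\nu$ and leaves $3k/2-3t=3q/2$ edges unsatisfied.

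Conversely, let $x\in\{0,\half,1\}^V$ spend at most $\nu$ and leave at most $3q/2$ edges unsatisfied. For a $d$-regular component $Q$, put $g(Q)=|V(Q)|/2-x(V(Q))$. Then
\[ \sum_{uv\in E(Q)}(1-x_u-x_v)=d\,g(Q), \]
so $Q$ has at least $d\max\{0,g(Q)\}$ unsatisfied edges. The values $g(Q)$ sum to at least $q/2$. This forces $g(F)=q/2$, and $x_u+x_v\in\{0,1\}$ on all edges of $F$. If some vertex of $F$ received $\half$, then by connectivity all would, and $g(F)$ would be $0$. So $x$ is integral on $F$, and its ones form an independent set of size $k/2-q/2=t$.\qed
\end{proof}

Our algorithm is recursive, and is easier to describe for a more general problem. Let $\Sigma$ be $\{0,\half,1\}$ or $\{0,1\}$. An \emph{assignment} is a vector $x\in\Sigma^V$. Each vertex has two \emph{literals} $v$ and $\bar v$, with values $x(v)=x_v$ and $x(\bar v)=1-x_v$. A \emph{constraint} is an inequality $a\le b$. Either $a$ and $b$ are literals of two adjacent vertices, and the constraint is \emph{binary}, or one is a literal and the other a constant from $\Sigma$. For example, $x_u+x_v\ge1$ is the constraint $\bar u\le v$.

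A \emph{system} on $G$ is a list of $m$ constraints. Repetitions are allowed and count as different constraints. We assume that every edge carries a constraint, since other edges can be deleted. The \emph{defects} of $x$ are the constraints it violates, and $\D(x)$ is the set of them. For $S\subseteq V$, let $C(S)$ be the set of constraints that involve at least one vertex of $S$.

A \emph{score} is a sum $\Phi=\sum_e\Phi_e$ over the constraints. The term $\Phi_e$ is a given function of the values of the vertices in $e$. It is a multiple of $\frac14$ in $[-1,1]$, and it is $0$ whenever $e$ holds. The number of defects is one example. We will see in Section~\ref{sec:back} that the money spent, up to an additive constant, is another.

\begin{theorem}\label{thm:sys}
Let $\alpha=2$ if $\Sigma=\{0,\half,1\}$, and $\alpha=O(\log^2n)$ if $\Sigma=\{0,1\}$. Given a system on a $K_h$-minor-free graph, scores $\Phi_1,\Phi_2$ and $\eps\in(0,1]$, a randomized algorithm computes a list of $O(m^2)$ assignments in time $(n+m)^{O(\alpha h^2\eps^{-1}\log^3n)}$. For every assignment $y$, with probability at least $1/2$ the list contains an $x$ with
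\[ \Phi_i(x)\le\Phi_i(y)+\eps\,|\D(y)|\qquad (i=1,2). \]
\end{theorem}

The remainder of this section proves Theorem~\ref{thm:sys}.

\subsection{Separators made of links}

Fix a set $W\subseteq V$, an integer $R\ge1$, and a \emph{length} $\ell_e\ge0$ for each binary constraint $e$ with both vertices in $W$. Other constraints have $\ell_e=0$.

For $S\subseteq W$, the \emph{implication digraph} of $S$ has the literals of $S$ as its nodes. A binary constraint $e=(a\le b)$ with both vertices in $S$ contributes the arcs $a\to b$ and $\bar b\to\bar a$, each of length $\ell_e$. Values cannot decrease along an arc unless its constraint is violated.

A \emph{link in $S$} is a simple directed path in this digraph that has length at most $1$ or consists of one arc. A single node is a link. Subpaths of links are links, and so is the path obtained by reversing a link and negating its literals. The vertices of a link form a connected set in $G$.

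Let $\Gamma(S)$ be the undirected graph on $S$ in which two vertices are adjacent if a link in $S$ leads from a literal of one to a literal of the other. It contains $G[S]$ and can be built by shortest path computations. Distances in $\Gamma(S)$ count edges. A vertex of $S$ is \emph{central in $S$} if more than $|W|/2$ vertices are within distance $R$ of it in $\Gamma(S)$. Put
\[ \Lambda=3h^2R. \]

\begin{lemma}\label{lem:sep}
We can efficiently find at most $\Lambda$ links in $W$ such that, if $X$ is the set of their vertices, no vertex is central in $W\setminus X$.
\end{lemma}
\begin{proof}
We maintain a family of disjoint vertex sets that are connected in $G$ and pairwise joined by an edge of $G$. Each is the vertex set of at most $3hR$ links. The family starts empty, and it never has $h$ members because $G$ has no $K_h$ minor. Let $S$ be the set of vertices of $W$ outside its members. If no vertex is central in $S$, we stop.

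Otherwise, pick a vertex $u$ that is central in $S$, and let $P$ be the ball of radius $3R$ around $u$ in $\Gamma(S)$. Discard all members that have no $G$-neighbour in $P$, and let $S'$ be $S$ together with their vertices.

Any sequence of at most $3R$ consecutive links in $S'$ that starts at $u$ stays in $S$. Indeed, if it left $S$, the vertex preceding its first vertex outside $S$ would belong to $P$ and be a $G$-neighbour of a discarded member.

Now let $v$ be central in $S'$. Its ball of radius $R$ in $\Gamma(S')$ meets the ball of radius $R$ around $u$ in $\Gamma(S)$, as both have more than $|W|/2$ vertices. Hence $v$ is reached from $u$ by at most $2R$ links in $S'$. By the previous paragraph, $v$ lies in $S$, and so does every sequence of at most $R$ links in $S'$ starting at $v$. Thus $v$ was already central in $S$, and discarding has created no new central vertex.

For each remaining member, take at most $3R$ consecutive links in $S$ from $u$ to a $G$-neighbour of that member. Add the union of their vertex sets and $\{u\}$ to the family. The invariants are preserved. Removing vertices from $S'$ creates no central vertex, and $u$ has been removed. So the set of central vertices has shrunk, and we stop after at most $|W|$ iterations.\qed
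\end{proof}

We want to guess the values of an unknown assignment on $X$. This is possible when few of its defects lie on the links, which we arrange by reweighting.

\begin{lemma}\label{lem:guess}
Given $W$ and an integer $0\le c\le m$, we can compute in time $(n+m)^{O(\Lambda)}$ a list of triples $(\ell,X,g)$ with the following properties.
\begin{enumerate}[(a)]
\item In each triple, $\sum_e\ell_e\le c$, the set $X$ is as in Lemma~\ref{lem:sep} for the lengths $\ell$, and $g\in\Sigma^X$.
\item For every assignment $y$ with $|\D(y)\cap C(W)|\le c$, some triple has $g=y|_X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Give each binary constraint inside $W$ the weight $\pi_e=1$, and perform $T=(c+1)\lceil\log_2(2m+2)\rceil$ rounds. In a round, let $\Pi=\sum_e\pi_e$, set $\ell_e=c\,\pi_e/\Pi$, and apply Lemma~\ref{lem:sep}. Let $k_e$ be the number of times that an arc of $e$ occurs on those links whose length is at most $1$. Then $k_e\le2\Lambda$ and $\sum_ek_e\ell_e\le\Lambda$. Multiply each $\pi_e$ by $1+k_e/(2\Lambda)$.

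Let $y$ be as in (b), and let $J$ be the set of its binary defects inside $W$. We claim that $\sum_{e\in J}k_e\le4\Lambda$ in some round. This is clear if $c=0$, so assume $c\ge1$. Each round multiplies $\Pi$ by at most $1+1/(2c)$. At the end, therefore,
\[ \Pi\le m\,2^{T/c}\le2^{2T/c}. \]
Suppose that the claim fails. Since $1+s\ge2^s$ for $s\in[0,1]$, we end with $\prod_{e\in J}\pi_e>2^{2T}$. As $|J|\le c$, some $\pi_e$ exceeds $2^{2T/c}$, a contradiction.

Consider a round as in the claim. Each link of length greater than $1$ is a single arc, so at most $5\Lambda$ arc occurrences on the links belong to defects of $y$. Write down the $y$-values of the literals on the links, one link after another. This sequence has at most $2n\Lambda$ entries and splits into at most $6\Lambda$ non-decreasing runs. It thus consists of at most $18\Lambda$ constant blocks.

In every round we enumerate all sequences of this form, and output a triple for each one that describes a vector in $\Sigma^X$. If $\Lambda\le n$, there are $n^{O(\Lambda)}$ sequences. If $\Lambda>n$, we enumerate all of $\Sigma^X$ instead.\qed
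\end{proof}

\subsection{Patching two assignments}

After guessing the values on $X$, we work in $S=W\setminus X$. We first compute a reference assignment. It may look nothing like the assignment we seek, but it has comparably few defects.

\begin{lemma}\label{lem:ref}
Given $S$ and values for its neighbours outside $S$, we can efficiently find values on $S$ whose number of defects in $C(S)$ is at most $\alpha$ times the minimum possible.
\end{lemma}
\begin{proof}
Let $c$ be the minimum, and first take $\Sigma=\{0,\half,1\}$. Minimize the total violation $\sum\max\{0,z(a)-z(b)\}$ of the constraints $a\le b$ in $C(S)$ over $z\in[0,1]^S$. This is a linear program of value at most $c$.

For $\theta\in(0,\half)$, round values below $\theta$ to $0$, values above $1-\theta$ to $1$, and all others to $\half$. This map is monotone, fixes $\Sigma$, and commutes with $s\mapsto1-s$. For uniform $\theta$ it preserves each value in expectation, and hence, by monotonicity, each violation. The best $\theta$ gives total violation at most $c$. Every defect contributes at least $\half$, so there are at most $2c$.

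For $\Sigma=\{0,1\}$, the constraints form a 2CNF formula. Such a formula is satisfiable iff no strong component of its implication digraph contains both literals of a variable~\cite{APT79}; here a unit clause $a$ gives the arc $\bar a\to a$. Klein et al.~\cite{KPRT97} give an $O(\log^2k)$-approximation for deleting the fewest arcs of a digraph so that none of $k$ given node pairs lies in a strong component. Each clause has at most two arcs, so their algorithm deletes $O(c\log^2n)$ arcs. We drop the corresponding clauses and satisfy the rest.\qed
\end{proof}

The next lemma lets us force any assignment to agree with the reference on a set $Z$. The change may spread to a great many vertices, but only defects and lengths near $Z$ enter the bound.

\begin{lemma}\label{lem:patch}
Let $Z\subseteq S$, and let $A$ be the set of vertices within distance $1$ of $Z$ in $\Gamma(S)$. Let $y$ and $z$ be assignments that agree outside $S$. There is an assignment $y'$ that equals $z$ on $Z$, equals $y$ outside $A$, and satisfies
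\begin{equation}\label{eq:patch}
\bigl|(\D(y)\cup\D(y'))\cap C(A)\bigr|\;\le\;|\D(y)\cap C(A)|+|\D(z)\cap C(A)|+2\sum_{e\in C(A)}\ell_e .
\end{equation}
\end{lemma}
\begin{proof}
For a literal $a$ of $S$, let $d(a)$ be the length of a shortest path in the implication digraph of $S$ from a literal of $Z$ to $a$. Choose $r\in[0,1)$ uniformly, and call $a$ \emph{active} if $d(a)\le r$. Both literals of each vertex in $Z$ are active. Every vertex with an active literal lies in $A$. Define
\[
\mathrm{lo}(a)=\begin{cases}z(a)&\text{if $a$ is active,}\\0&\text{otherwise,}\end{cases}
\qquad
\mathrm{hi}(a)=\begin{cases}z(a)&\text{if $\bar a$ is active,}\\1&\text{otherwise,}\end{cases}
\]
and let $y'(a)$ be the median of $\mathrm{lo}(a)$, $y(a)$ and $\mathrm{hi}(a)$. Outside $S$, let $y'=y$. Since $\mathrm{lo}(\bar a)=1-\mathrm{hi}(a)$, we have $y'(\bar a)=1-y'(a)$, so $y'$ is an assignment. It equals $z$ on $Z$ and $y$ outside $A$, and $y'_v\in\{y_v,z_v\}$ for all $v$.

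Call a binary constraint inside $S$ \emph{cut} if one of its two arcs leads from an active literal to an inactive one. We show that $y'$ satisfies each constraint $a\le b$ that is not cut and is satisfied by both $y$ and $z$.

If at most one vertex of the constraint lies in $S$, then on its vertices $y'$ coincides with $y$ or with $z$. Otherwise both arcs $a\to b$ and $\bar b\to\bar a$ are present. If $a$ is active then so is $b$, which gives $\mathrm{lo}(a)\le\mathrm{lo}(b)$. If $\bar b$ is active then so is $\bar a$, which gives $\mathrm{hi}(a)\le\mathrm{hi}(b)$. We also have $y(a)\le y(b)$, and the median is monotone. Hence $y'(a)\le y'(b)$.

An arc $a\to b$ of a constraint $e$ leaves the active set only if $d(a)\le r<d(a)+\ell_e$. This has probability at most $\ell_e$, and it implies $e\in C(A)$. So for some $r$, at most $2\sum_{e\in C(A)}\ell_e$ constraints are cut.\qed
\end{proof}

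It remains to choose $Z$. We use the random partition of~\cite{CKR04}.

\begin{lemma}\label{lem:rand}
Suppose that no vertex is central in $S$. We can efficiently sample $Z\subseteq S$ such that every component of $G[S\setminus Z]$ has at most $|W|/2$ vertices, and each vertex belongs to the set $A$ of Lemma~\ref{lem:patch} with probability at most $p=4(1+\ln n)/R$.
\end{lemma}
\begin{proof}
All distances are taken in $\Gamma(S)$. Choose $\rho\in\{1,\dots,R\}$ uniformly, and independently a random order of $S$. Assign each vertex to the first vertex in this order that is within distance $\rho$ of it. This partitions $S$. Each part lies in a ball of radius $R$, and so has at most $|W|/2$ vertices. Let $Z$ consist of the vertices that have a $\Gamma(S)$-neighbour in another part. As $\Gamma(S)$ contains $G[S]$, each component of $G[S\setminus Z]$ lies in one part.

Let $P$ be the ball of radius $2$ around a vertex $u$. If $u\in A$, then $P$ meets two parts. Number the vertices $w_1,w_2,\dots$ by their distances $d_1\le d_2\le\cdots$ from $P$. Among those with $d_i\le\rho$, let $w_i$ be the first in the random order. If $P$ meets two parts, then $\rho<d_i+4$, for otherwise all of $P$ is assigned to $w_i$. For fixed $i$, the event $d_i\le\rho<d_i+4$ has probability at most $4/R$. Independently, $w_i$ precedes $w_1,\dots,w_{i-1}$ with probability $1/i$. Summing over $i$ gives the bound.\qed
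\end{proof}

\subsection{Good assignments via recursive guessing}

Set
\[ j^*=\lceil\log_2n\rceil,\qquad \eta=\frac{\eps}{8j^*},\qquad R=\left\lceil\frac{32\,\alpha\,(1+\ln n)}{\eta}\right\rceil , \]
so that $8\alpha p\le\eta$. For $W\subseteq V$, let $\Phi_i^W$ be the sum of the terms of $\Phi_i$ that belong to $C(W)$.

A call of the algorithm receives a set $W$ and fixed values for the neighbours of $W$ outside $W$. It generates candidate vectors in $\Sigma^W$. It returns a \emph{table} with one candidate for each value of the pair $(\Phi_1^W,\Phi_2^W)$ that occurs, which makes $O(m^2)$ entries. If $|W|=1$, all values in $\Sigma$ are candidates. Otherwise, for every $c\in\{0,\dots,m\}$ and every triple $(\ell,X,g)$ from Lemma~\ref{lem:guess}, the call proceeds as follows.
\begin{description}
\item[Step 1.] Fix the values $g$ on $X$, and let $S=W\setminus X$. Compute a reference $z$ on $S$ by Lemma~\ref{lem:ref}.
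\item[Step 2.] Sample $Z$ by Lemma~\ref{lem:rand}, and fix the values $z$ on $Z$.
\item[Step 3.] Recurse, with fresh randomness, on the components $W_1,\dots,W_k$ of $G[S\setminus Z]$.
\item[Step 4.] Form candidates from the fixed values and one entry of each of the $k$ tables.
\end{description}
The sets $C(W_1),\dots,C(W_k)$ are disjoint, and all other constraints in $C(W)$ involve only fixed values. Scores therefore add up in Step 4. Processing the tables one at a time yields, in polynomial time, one candidate for each attainable pair of scores.

Consider an assignment $y$ that agrees with the fixed values of a call. The \emph{error} of the call for $y$ is the least $\Delta\ge0$ such that some table entry $x$ has $\Phi_i^W(x)\le\Phi_i^W(y)+\Delta$ for $i=1,2$.

\begin{lemma}\label{lem:rec}
If $|W|\le2^j$ and $c=|\D(y)\cap C(W)|$, then the expected error for $y$ is at most $2\bigl((1+\eta)^j-1\bigr)c$.
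\end{lemma}
\begin{proof}
We use induction on $j$. The error is $0$ when $|W|=1$. Otherwise, consider the iteration with the correct $c$ and with a triple for which $g=y|_X$. Extend the reference $z$ by the values of $y$ outside $S$. By Lemma~\ref{lem:ref}, $|\D(z)\cap C(S)|\le\alpha c$.

Given $Z$, let $y'$ be the assignment from Lemma~\ref{lem:patch}, and let $L$ be the left-hand side of \eqref{eq:patch}. Neither $z$ nor $\ell$ depends on $Z$, and each constraint lies in $C(A)$ with probability at most $2p$. Hence
\[ \EE[L]\le2p\,(c+\alpha c+2c)\le8\alpha pc\le\eta c . \]

A term of a score can differ between $y$ and $y'$ only if its constraint lies in $C(A)$ and is violated by one of them. It follows that
\[ \Phi_i^W(y')\le\Phi_i^W(y)+2L\qquad\text{and}\qquad|\D(y')\cap C(W)|\le c+L . \]

The assignment $y'$ agrees with all values fixed in this iteration, and each component $W_s$ has at most $2^{j-1}$ vertices. Condition on $Z$, and apply the induction hypothesis to $y'$ in each component. Since the sets $C(W_s)$ are disjoint, the errors of the recursive calls have expected sum at most $2((1+\eta)^{j-1}-1)(c+L)$. The error for $y$ is at most $2L$ plus the sum of these errors. Its expectation is thus at most
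\[ 2\eta c+2\bigl((1+\eta)^{j-1}-1\bigr)(1+\eta)c=2\bigl((1+\eta)^j-1\bigr)c , \]
as claimed.\qed
\end{proof}

We now run the algorithm on $W=V$. Since $(1+\eta)^{j^*}-1\le e^{\eps/8}-1\le\eps/4$, the expected error for $y$ is at most $\eps|\D(y)|/2$. By Markov's inequality, the error is at most $\eps|\D(y)|$ with probability at least $1/2$.

Each call makes $(n+m)^{O(\Lambda)}$ recursive calls and spends comparable time on its own. The recursion has depth at most $j^*$, and $\Lambda=O(\alpha h^2\eps^{-1}\log^2n)$. This completes the proof of Theorem~\ref{thm:sys}.

\section{From assignments to blocking sets and stabilizers}\label{sec:back}

Let $\Sigma=\{0,\half,1\}$. Let $\mu$ be an optimal solution to \eqref{lp:p} of the form described in the introduction, and let $U$ be the set of vertices with $\mu(\delta(v))=0$. All other vertices have $\mu(\delta(v))=1$. Our system consists of the complementary slackness conditions for $\mu$:
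\begin{align}
x_u+x_v&\ge1&&\forall uv\in E,\tag{C1}\label{c1}\\
x_u+x_v&\le1&&\forall uv\in E\text{ with }\mu_{uv}>0,\tag{C2}\label{c2}\\
x_v&\le0&&\forall v\in U.\tag{C3}\label{c3}
\end{align}
Let $\Phi_1(x)$ count the violated constraints of type \eqref{c1}, and let
\begin{equation}\label{eq:money}
\Phi_2(x)=\one^Tx-\nu_f=\sum_{uv\in E}\mu_{uv}\,(x_u+x_v-1)+\sum_{v\in U}x_v .
\end{equation}
Each negative term in \eqref{eq:money} belongs to a violated constraint \eqref{c1}, and each positive term to a violated constraint \eqref{c2} or \eqref{c3}. All terms are multiples of $\frac14$ in $[-1,1]$. So $\Phi_2$ is a score.

Only constraints of type \eqref{c1} are blocked deals. The budget keeps the number of other defects proportional to theirs.

\begin{lemma}\label{lem:few}
If an assignment $y$ has $\one^Ty\le\nu_f$, then $|\D(y)|\le5\,\Phi_1(y)$.
\end{lemma}
\begin{proof}
A defect of type \eqref{c1} contributes at least $-1$ to \eqref{eq:money}, and every other defect contributes at least $\frac14$. The total is at most $0$, so there are at most $4\,\Phi_1(y)$ other defects.\qed
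\end{proof}

Theorem~\ref{thm:sys} may return payoffs that exceed the budget slightly. Sparsity allows us to correct this. A $K_h$-minor-free graph is $\omega$-sparse for some $\omega=O(h\sqrt{\log h})$ with $\omega\ge1$~\cite{Ko84,Th84}.

\begin{lemma}\label{lem:repair}
Let $\beta\ge\nu$ be a half-integer. Any $B\subseteq E$ can be efficiently extended to a $\beta$-blocking set by adding at most $4\omega\max\{0,\nu_f(G-B)-\beta\}$ edges.
\end{lemma}
\begin{proof}
Suppose that $\nu_f(G-B)>\beta$, and let $x\in\{0,\half,1\}^V$ be optimal for \eqref{lp:d} on $G-B$. If $x$ were integral, its tight edges would form a bipartite graph. By complementary slackness, this graph supports an optimal fractional matching of $G-B$. It would then contain a matching of size $\nu_f(G-B)>\nu$, which is impossible.

So some vertices have value $\half$. By sparsity, one of them, say $v$, has at most $2\omega$ neighbours of value $\half$. Add the edges between $v$ and these neighbours to $B$. The remaining neighbours of $v$ in $G-B$ have value $1$, so $x_v$ can be lowered to $0$. Thus $\nu_f(G-B)$ has dropped by at least $\half$, and we repeat.\qed
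\end{proof}

We are ready to prove Theorem~\ref{thm:main}. Apply Theorem~\ref{thm:sys} to the system above with accuracy $\eps/(25\omega)$. For each listed assignment and each $\beta$, extend the set of unsatisfied edges by Lemma~\ref{lem:repair}. Let $B_\beta$ be the smallest set obtained for $\beta$.

Fix $\beta$. There is an assignment $y$ with $\one^Ty\le\beta\le\nu_f$ and $\Phi_1(y)\le\opt_\beta$. By Lemma~\ref{lem:few}, $|\D(y)|\le5\,\opt_\beta$. Put $\Delta=\eps\,\opt_\beta/(5\omega)$. With probability at least $1/2$, the list contains an $x$ with
\[ \Phi_1(x)\le\opt_\beta+\Delta\qquad\text{and}\qquad\one^Tx\le\beta+\Delta . \]
In that case
\[ |B_\beta|\le\opt_\beta+\Delta+4\omega\Delta\le(1+\eps)\,\opt_\beta . \]
There are $O(n)$ values of $\beta$, so $O(\log n)$ independent repetitions serve all of them with probability at least $1/2$. As $m=O(n^2)$, the running time is $n^{O(h^2\omega\eps^{-1}\log^3n)}$, which is within the stated bound. This proves Theorem~\ref{thm:main}.

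\medskip
Theorem~\ref{thm:sys} has two further consequences. Suppose that the players have already agreed on a maximum matching $M$. An \emph{$M$-stabilizer} is a set $B\subseteq E\setminus M$ for which $G-B$ is stable. In general graphs, the smallest one can be approximated within a factor of $2$, and no better constant is possible under the Unique Games Conjecture~\cite{BC15}.

\begin{corollary}\label{cor}
For all fixed $h$ and $\eps>0$, the following problems have randomized quasi-polynomial time $(1+\eps)$-approximation algorithms.
\begin{enumerate}[(i)]
\item Finding a smallest $M$-stabilizer in a $K_h$-minor-free graph.
\item Deleting the fewest clauses to make a 2CNF formula satisfiable, when the graph that joins variables sharing a clause is $K_h$-minor-free.
\end{enumerate}
\end{corollary}
\begin{proof}
Assume $\eps\le1$, and let both scores count all defects. For (ii), take $\Sigma=\{0,1\}$ and write a clause $a\vee b$ as $\bar a\le b$, and a unit clause $a$ as $1\le a$.

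For (i), take $\Sigma=\{0,\half,1\}$. Use one copy of \eqref{c1} for each edge outside $M$. Use $2|E|+1$ copies of \eqref{c1} and \eqref{c2} for each edge of $M$, and $2|E|+1$ copies of \eqref{c3} for each vertex that $M$ leaves exposed.

An assignment that satisfies all repeated constraints spends exactly $|M|$. Its unsatisfied edges therefore form an $M$-stabilizer. Conversely, let $B$ be a smallest $M$-stabilizer; one exists, since $E\setminus M$ is an $M$-stabilizer. A half-integral optimum of \eqref{lp:d} on $G-B$ has value $|M|$. By complementary slackness it satisfies all repeated constraints, and so it has at most $|B|$ defects.

With probability at least $1/2$, the best listed assignment thus has at most $(1+\eps)|B|\le2|E|$ defects. It then violates no repeated constraint, and yields the desired stabilizer.\qed
\end{proof}

\section{Discussion}

We have shown that a minor-free bargaining network can be stabilized by blocking almost the minimum number of deals, at every level of subsidy. In particular, the blocking set problem is not APX-hard in these graphs unless NP has randomized quasi-polynomial time algorithms. The exponent in Theorem~\ref{thm:main} is polynomial in $h$, so the algorithm remains quasi-polynomial when $h$ grows polylogarithmically with $n$.

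Our scheme does not run in polynomial time, and we do not know whether a polynomial-time scheme exists, even for planar graphs. The recursion makes guesses and loses accuracy on each of its $\log n$ levels, and both effects would have to be controlled. The scheme also needs an excluded minor, in Lemma~\ref{lem:sep}, whereas the algorithm of \cite{KLS12} needs only sparsity.

Finally, Corollary~\ref{cor}(i) treats stabilizers only for a prescribed matching. If the matching may be chosen freely, the recursion must also record how it crosses each separator, and we have no short description of this. It would be interesting to know whether the unrestricted stabilizer problem admits an approximation scheme in planar graphs.

\end{document}
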